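\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbb I}
\newcommand{\hi}{h_{\mathrm{int}}}
\newcommand{\hb}{h_{\mathrm{bd}}}
\newcommand{\hbb}{\bar h_{\mathrm{bd}}}
\newcommand{\wh}{\widehat}

\title{Minimax Estimation for SDE with Noisily Sampled Paths:\\ from Sparse to Dense Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the H\"older smooth coefficients of the Stochastic Differential Equation (SDE) $dX(t)=\mu(t)X(t)dt+\sigma(t)dB(t)$ from $n$ independent paths, each measured with error at $r$ random times. We determine the minimax risk in the uniform norm, for both $\mu$ and $\sigma^2$, up to constant factors and for all $n\ge1$ and $r\ge2$. Away from the endpoints, the rate for the diffusion is the rate for the drift with $n$ replaced by $n\sqrt r$. On the whole interval a boundary term appears, and the rate for the diffusion has two phase transitions. The results improve the almost sure rates of Mohammadi, Santoro and Panaretos by powers of $n$ in both the sparse and the dense regime. They require only four moments, no smoothness of the design density, and no condition on the mean of the process.
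\end{abstract}

\tableofcontents

\section{Introduction}
Longitudinal data often consist of a few imprecise measurements on each of many subjects. A basic model for the latent trajectories is the linear equation
\begin{equation}\label{sde}
dX(t)=\mu(t)X(t)\,dt+\sigma(t)\,dB(t),\qquad t\in[0,1],
\end{equation}
with unknown drift $\mu$ and diffusion $\sigma$. Mohammadi, Santoro and Panaretos \cite{MSP} showed that both can be estimated from $n$ paths with $r\ge2$ noisy measurements each. For $d$ times continuously differentiable coefficients and the best choice of bandwidths, their Theorem 2 gives the almost sure uniform rates
\begin{equation}\label{old}
\Big(\frac{\log n}{n}\Big)^{\frac d{2d+2}}+\Big(\frac{\log n}{nr}\Big)^{\frac d{2d+3}}\ \text{ for }\mu,
\qquad
\Big(\frac{\log n}{n}\Big)^{\frac d{2d+2}}+\Big(\frac{\log n}{nr^2}\Big)^{\frac d{2d+4}}\ \text{ for }\sigma^2,
\end{equation}
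provided that $\E X(0)\neq0$. The purpose of this paper is to find the optimal rates. The answer draws on both SDE inference and Functional Data Analysis (FDA), so we first recall the closest work in each.

\subsubsection*{Inference for SDE}
For a single path observed with noise on a fine regular grid of size $r$, the effective sample size for the diffusion is $\sqrt r$. See Gloter and Jacod \cite{GJ} for the parametric case, and Munk and Schmidt-Hieber \cite{MS} and Rei\ss{} \cite{R} for the nonparametric one. Optimal estimators can be built by pre-averaging over windows of length $r^{-1/2}$ \cite{JLMPV,HMS}, an idea that we use below. Drift estimation from continuously observed replicates is studied in \cite{CG}.

For sparse designs, Aue, H\"ormann and Ofner \cite{AHO} recently obtained $L^2$ rates that are minimax up to logarithmic factors. They allow an affine drift and outcome-dependent dropout. Their theory concerns Gaussian paths, $r=2$ and error-free measurements, and in that setting the diffusion is easier to estimate than the drift. We shall see that measurement error removes this advantage when $r$ is bounded.

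\subsubsection*{The FDA Perspective}
Pooling across curves is the standard way to estimate a mean and a covariance from sparse data \cite{YMW,LH}, and the transition from sparse to dense designs is well understood for these two objects \cite{CY,ZW}. The method of \cite{MSP} differentiates a pooled bivariate smoother, which explains the two-dimensional exponent in \eqref{old}. Berger and Holzmann \cite{BH} give nearly optimal rates for derivatives of the mean of rough curves on a common fixed grid. For paths of Brownian regularity, their dense exponent agrees with the one we find for the drift, up to an arbitrarily small loss. Naepels and Panaretos \cite{NP} use the classical factorisation of Markov covariances \cite{MM} to estimate the covariance itself. To our knowledge, the optimal rates for the coefficients of \eqref{sde} under noisy replicated sampling were not known.

\subsection{Our Contributions}
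\begin{enumerate}
\item We determine the minimax risks for all $n$ and $r$, including the logarithmic factors (Theorem \ref{main}). With logarithms omitted, they are as follows.
\begin{center}\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
Target & Range of $r$ & Rate\\\hline
$\mu$ on $[0,1]$ & $r\le n^{2/(2d+1)}$ & $(nr)^{-d/(2d+3)}$\\
 & $r\ge n^{2/(2d+1)}$ & $n^{-d/(2d+1)}$\\\hline
$\sigma^2$ away from $0$ and $1$ & $r\le n^{1/d}$ & $(nr^{3/2})^{-d/(2d+3)}$\\
 & $r\ge n^{1/d}$ & $(nr^{1/2})^{-d/(2d+1)}$\\\hline
$\sigma^2$ on $[0,1]$ & $r\le n^{1/(2d+2)}$ & $(nr)^{-d/(2d+3)}$\\
 & $n^{1/(2d+2)}\le r\le n^{1/d}$ & $(nr^2)^{-d/(2d+4)}$\\
 & $r\ge n^{1/d}$ & $(nr^{1/2})^{-d/(2d+1)}$
\end{tabular}
\end{center}
\item We obtain almost sure rates with the same exponents (Theorem \ref{as}). They are never slower than \eqref{old}. If $r\asymp n^b$ with $b\ge0$, they are faster by a power of $n$ for $\sigma^2$ whenever $b\ne1/(2d+2)$, and for $\mu$ whenever $b>1/(2d+2)$.
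\item We weaken the condition $\E X(0)\ne0$ to $\E X(0)^2>0$, which admits centred processes, and show that the latter cannot be dropped (Proposition \ref{degenerate}).
\end{enumerate}
Section \ref{sec:ext} gives upper bounds for unknown smoothness and for the other equations considered in \cite{MSP}.

\section{Model and Measurement Scheme}
Let $X_1,X_2,\dots$ be independent copies of the solution of \eqref{sde}, with $X(0)$ independent of $B$. The data are the pairs $(T_{ij},Y_{ij})$, where
\[
Y_{ij}=X_i(T_{ij})+U_{ij},\qquad i=1,\dots,n,\quad j=1,\dots,r,
\]
and:
\begin{itemize}
\item[i.] the errors $U_{ij}$ are i.i.d.\ and centred, with unknown variance $\nu^2$;
\item[ii.] the times $T_{ij}$ are i.i.d.\ with unknown density $f$ on $[0,1]$;
\item[iii.] paths, times and errors are mutually independent.
\end{itemize}
If the times are recorded in increasing order, a uniformly random relabelling within each path restores (ii). Put $r'=\lfloor r/2\rfloor$. We call a measurement \emph{primary} if $j\le r'$, and \emph{auxiliary} if $r'<j\le2r'$.

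For $d>0$ and $k=\lceil d\rceil-1$, let $\HH(d,L)$ be the set of functions $g$ on $[0,1]$ such that $g,g',\dots,g^{(k)}$ are bounded by $L$ and $|g^{(k)}(t)-g^{(k)}(s)|\le L|t-s|^{d-k}$. Write $v=\sigma^2$. For $L>1$, let $\Theta=\Theta(d,L)$ be the set of models satisfying:
\begin{itemize}
\item[\textbf{C(0)}] $\mu,v\in\HH(d,L)$.
\item[\textbf{C(1)}] $\E X(0)^2\ge1/L$.
\item[\textbf{C(2)}] $1/L\le f\le L$.
\item[\textbf{C(3)}] $\E X(0)^4\le L$ and $\E U_{ij}^4\le L$.
\end{itemize}
The lower bound in C(2) is the uniform version of the positivity of $f$ assumed in \cite{MSP}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$ and $L$, and on $a$ in statements about an interval $[a,1-a]$. We write $\|\cdot\|_I$ for the supremum norm on $I$, $\|\cdot\|_\infty=\|\cdot\|_{[0,1]}$, and $\|\cdot\|_2,\|\cdot\|_4$ for norms of random variables.

\section{Methodology and Theory}\label{sec:main}
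\subsection{Motivation and Strategy}
\subsubsection*{Step 1: Reducing to one dimension}
Multiply each measurement by an average of earlier, or of later, measurements on the same path. Because the covariance factorises, regressing these products on time recovers one of its two factors. This identifies the drift even when the mean vanishes, and avoids surface smoothing.

\subsubsection*{Step 2: Localising the multiplier}
For the diffusion, we take as multiplier the difference of two averages, over windows of length $\ell$ on either side of the point of interest. Its variance is at most of order $\ell+1/(r\ell)$, which is of order $r^{-1/2}$ at $\ell=r^{-1/2}$. This is the source of the factor $\sqrt r$. An error in the drift is damped by the factor $\ell$, so the slower drift rate is not inherited. Near the endpoints there is no room for such windows, and the boundary term results.

\subsubsection*{Step 3: Taking medians}
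We compute each estimate on several groups of data and take the median, as in the median-of-means method (see \cite{LM}). Four moments then suffice. The number of groups decreases towards the endpoints, which gives the exact logarithmic factors.

\subsection{Covariance, drift, diffusion: regularity and identities}
Define
\[
\Phi(t)=\exp\int_0^t\mu,\qquad V(t)=\E X(0)^2+\int_0^t\frac v{\Phi^2},\qquad A=\Phi V,\qquad D=\Phi^2V,\qquad Q=D+\nu^2 .
\]
\begin{lemma}\label{basic}
On $\Theta$, the functions $\Phi,V,A,D,Q$ belong to $\HH(d+1,C)$ and are at least $c$. Moreover $\E\|X\|_\infty^4\le C$, $\|X(t)-X(s)\|_4\le C|t-s|^{1/2}$, and
\begin{equation}\label{factor}
\E X(t)X(s)=A(t)\Phi(s)\quad(t\le s),\qquad A'-\mu A=v/\Phi .
\end{equation}
\end{lemma}

For a generic path, let
\[
Z^-=\frac1{r'}\sum_{j\text{ auxiliary}}Y_j\,\ind(T_j\le\tfrac14),\qquad
Z^+=\frac1{r'}\sum_{j\text{ auxiliary}}Y_j\,\ind(T_j\ge\tfrac34),
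\]
and let $\widetilde Z^-$ be defined like $Z^-$ from the primary measurements. Put $\kappa=\E\widetilde Z^-Z^+$, $g_-=\Phi\int_0^{1/4}Af$ and $g_+=A\int_{3/4}^1\Phi f$.

\begin{proposition}\label{global}
We have $\E X(t)Z^-=g_-(t)$ for $t\ge1/4$, and $\E X(t)Z^+=g_+(t)$ for $t\le3/4$. Further, $\kappa,g_-,g_+\ge c$ and
\begin{equation}\label{ident}
D=Q-Q(\tfrac12)+\frac{g_-(\frac12)g_+(\frac12)}\kappa,\qquad
\mu=\frac{g_-'}{g_-}=\frac{Q'}D-\frac{g_+'}{g_+},\qquad v=Q'-2\mu D .
\end{equation}
\end{proposition}

Next take an interval $J=[t_0,t_0+h]$ with \emph{flanks} $J_-=[t_0-\ell,t_0)$ and $J_+=(t_0+h,t_0+h+\ell]$ inside $[0,1]$, where $\ell\ge h$. Given a function $\tilde\mu$ with $\|\tilde\mu\|_\infty\le L$, put $\Psi(t)=\exp\int_{t_0}^t\tilde\mu$. A path is \emph{retained} if it has an auxiliary time in each flank. For such a path, define
\begin{equation}\label{Z}
Z=\operatorname*{average}_{j\text{ auxiliary},\,T_j\in J_+}\frac{Y_j}{\Psi(T_j)}\;-\operatorname*{average}_{j\text{ auxiliary},\,T_j\in J_-}\frac{Y_j}{\Psi(T_j)} .
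\end{equation}

\begin{proposition}\label{local}
There is $g\in\HH(d+1,C)$ such that $\E[X(t)Z\mid\text{retained}]=g(t)$ for $t\in J$ and, on $J_-\cup J\cup J_+$,
\[
|\Psi\cdot(g'-\tilde\mu g)-v|\le C\ell\,\|\tilde\mu-\mu\|_\infty .
\]
\end{proposition}

\subsection{Estimators}\label{sec:est}
Let $\lambda(x)=\log(ex)/x$ for $x\ge1$, and $z=n/r^{2d+2}$. The relevant bandwidths are
\begin{gather*}
h_\mu=\lambda(n)^{\frac1{2d+1}}\vee\lambda(nr)^{\frac1{2d+3}},\qquad
\hi=\lambda(nr^{1/2})^{\frac1{2d+1}}\vee\lambda(nr^{3/2})^{\frac1{2d+3}},\\
\hb=\begin{cases}\big(\frac{\log(ez)}{nr}\big)^{\frac1{2d+3}},&z\ge1,\\[2pt](nr^2)^{-\frac1{2d+4}},&z<1,\end{cases}
\qquad
\hbb=\Big(\frac{\log(en)}{nr}\Big)^{\frac1{2d+3}}\wedge\Big(\frac{\log(en)}{nr^2}\Big)^{\frac1{2d+4}} .
\end{gather*}
Given a target bandwidth $h_*\le1$, divide $[0,1]$ into \emph{cells} of length $h=1/(4\lceil1/h_*\rceil)$, so that $h_*/8\le h\le h_*/4$. Let $p=\lceil d\rceil$, and let $\langle x\rangle$ be the smallest odd integer that is at least $7+x$. Put $K_0=\langle\log(n^2/h)\rangle$. Estimates of $\mu$ and $v$ are truncated to $[-L,L]$, and are set to zero where they are undefined.

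\paragraph{The smoother.} Suppose that each primary time in a cell carries a response with regression function $g$. Split the available paths into $K$ groups of equal size, discarding the remainder. In each group, fit a polynomial of degree $p$ by least squares to the responses in the cell. Let $\wh g$ and $\wh{g'}$ be the pointwise medians of the $K$ polynomials and of their derivatives.

\paragraph{The pooled estimators.} Apply the smoother to $Y_{ij}Z_i^-$ on $[\frac14,1]$, to $Y_{ij}Z_i^+$ on $[0,\frac34]$, and to $Y_{ij}^2$ on $[0,1]$. This estimates $g_-,g_+,Q$ and their derivatives. Estimate $\kappa$ by the median of the $K$ group means of $\widetilde Z_i^-Z_i^+$. Substitute in \eqref{ident}, using the first formula for $\mu$ on $[\frac12,1]$ and the second on $[0,\frac12)$.

\paragraph{The drift.} The estimator $\wh\mu$ is the pooled estimator computed from the first $\lfloor n/2\rfloor$ paths, with $h_*=h_\mu$ and $K=K_0$.

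\medskip
The diffusion estimator $\wh v$ uses the other $n'=\lceil n/2\rceil$ paths, with $\tilde\mu=\wh\mu$ in $\Psi$. It has parameters $(h_*,\gamma,r_0)$, which are specified in the theorems.

\paragraph{The diffusion when $h_*<r^{-1/2}$.} If $r<r_0$, use the pooled estimator with $K=K_0$. Otherwise, treat a cell at distance $\tau$ from $\{0,1\}$ as follows.
\begin{itemize}
\item[(a)] If $\tau\ge1/r$, take flanks of length $\ell=\tau\wedge r^{-1/2}$ and $K=\langle\gamma+2\log(\tau/h)\rangle$. Apply the smoother to $Y_{ij}Z_i$, using only the retained paths of each group. Set $\wh v=\Psi\cdot(\wh{g'}-\wh\mu\,\wh g)$.
\item[(b)] If $\tau<1/r\le h$, the cell is the first or the last one. Evaluate on it the estimator (a) of the adjacent cell.
\item[(c)] If $\tau<1/r$ and $h<1/r$, use the pooled estimator with $K=\langle\gamma+\log(1/(rh))\rangle$.
\end{itemize}

\paragraph{The diffusion when $h_*\ge r^{-1/2}$.} Put $q=\lceil h\sqrt r\rceil$ and $\ell=h/(3pq)$. Divide each cell into $pq$ \emph{blocks} of length $3\ell$. Each block consists of a middle third $[t_0,t_0+\ell]$ and its two flanks. For one path and one block, fit a polynomial of degree $p$ by least squares to the primary values $Y_j/\Psi(T_j)$ in the middle third, and let $F$ be its derivative at $t_0$. With $Z$ as in \eqref{Z}, the product $FZ$ is a raw estimate of $v(t_0)$.

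A \emph{unit} of the cell is a pair consisting of a path and an index $b\in\{1,\dots,q\}$. Associate with it the polynomial of degree $p-1$ that interpolates the raw estimates of that path in blocks $b,b+q,\dots,b+(p-1)q$. Split the $n'q$ units into $K_0$ groups of equal size, discarding the remainder. Average the polynomials within each group, and let $\wh v$ be the pointwise median of the averages.

\subsection{Minimax and Asymptotic Theory}
\begin{theorem}\label{main}
Let $d>0$, $L>1$ and $0<a<1/2$. For all $n\ge1$ and $r\ge2$, with infima over all estimators,
\begin{align}
\inf_{\tilde\mu}\sup_\Theta\E\|\tilde\mu-\mu\|_\infty&\asymp h_\mu^d,\label{T1}\\
\inf_{\tilde v}\sup_\Theta\E\|\tilde v-\sigma^2\|_{[a,1-a]}&\asymp\hi^d,\label{T2}\\
\inf_{\tilde v}\sup_\Theta\E\|\tilde v-\sigma^2\|_\infty&\asymp(\hi\vee\hb)^d.\label{T3}
\end{align}
The constants depend only on $d,L$ and, in \eqref{T2}, on $a$. The upper bounds are attained by $\wh\mu$ and $\wh v$, with $(h_*,\gamma,r_0)=(\hi,0,4/a^2)$ in \eqref{T2} and $(\hi\vee\hb,0,4)$ in \eqref{T3}.

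For every fixed $\nu>0$, the lower bounds hold, with constants depending also on $\nu$, even if it is known that $X(0)=1$, $f=1$ and $U_{ij}\sim N(0,\nu^2)$.
\end{theorem}

\begin{theorem}\label{as}
Assume C(0)--C(3), let $r=r(n)\ge2$ be arbitrary, and take $(h_*,\gamma,r_0)=(\hi\vee\hbb,2\log n,4)$. Then, almost surely as $n\to\infty$,
\[
\|\wh\mu-\mu\|_\infty=O(h_\mu^d),\qquad\|\wh v-\sigma^2\|_\infty=O\big((\hi\vee\hbb)^d\big).
\]
\end{theorem}

Substituting in the definitions of the bandwidths gives the two extreme regimes.

\begin{corollary}
For bounded $r$, the minimax rate on $[0,1]$ is $(\log n/n)^{d/(2d+3)}$ for both coefficients. For $r\ge n^{1/d}$, it is $(\log n/n)^{d/(2d+1)}$ for $\mu$ and $\{\log(nr)/(n\sqrt r)\}^{d/(2d+1)}$ for $\sigma^2$. These rates are also attained almost surely.
\end{corollary}

The drift rate is false without C(1). A related slowdown is noted in \cite{AHO} for error-free data.

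\begin{proposition}\label{degenerate}
If C(1) is replaced by $X(0)=0$, the left side of \eqref{T1} is at least $c\{n^{-d/(2d+2)}+(nr)^{-d/(2d+4)}\}$.
\end{proposition}

\begin{remark}
Theorem \ref{as} needs no knowledge of $L$. Applied with $2L$, it shows that the truncation is eventually inactive, so the truncation may be omitted.
\end{remark}

\begin{remark}
If $|\E X(0)|\ge1/L$, one may smooth the $Y_{ij}$ themselves and use $\mu=m'/m$ with $m(t)=\E X(t)$, as in \cite{MSP}. Lemma \ref{cell} and Step II in the Appendix then give the drift rate under second moments only.
\end{remark}

\section{Extensions}\label{sec:ext}
\subsection{Unknown Smoothness}
Our deviation bounds can be combined with Lepski's method \cite{Le}.
\begin{corollary}\label{adapt}
Let $0<d_0<d_1$ and $L$ be given, and suppose that $\log r(n)=O(\log n)$. There are estimators, not depending on $d$, that attain the rates of Theorem \ref{as} on $\Theta(d,L)$ for every $d\in[d_0,d_1]$.
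\end{corollary}

\subsection{Other Time-Inhomogeneous Models}
Consider the full family of \cite{MSP},
\begin{equation}\label{general}
dX(t)=\mu(t)X(t)^\alpha dt+\sigma(t)X(t)^\beta dB(t),\qquad\alpha\in\{0,1\},\quad\beta\in\{0,\tfrac12,1\}.
\end{equation}
\begin{proposition}\label{other}
Let $X$ solve \eqref{general}, with $X\ge0$ if $\beta=1/2$. Assume C(0)--C(3) and $\inf_t\E X(t)^{2\beta}\ge1/L$. For any $r(n)\ge2$ there are estimators such that, almost surely,
\[
\|\wh\mu-\mu\|_\infty=O(h_\mu^d),\qquad\|\wh v-\sigma^2\|_\infty=O\big((\hi\vee\hbb)^d+(\log n/n)^{1/2}\big).
\]
\end{proposition}
The polynomial gains over \eqref{old} therefore hold in all six models. We claim optimality only for \eqref{sde}.

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\subsection*{Proofs for Section \ref{sec:main}}

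\begin{proof}[Proof of Lemma \ref{basic}]
The process $X(t)/\Phi(t)=X(0)+\int_0^t(\sigma/\Phi)\,dB$ is a martingale with second moment $V$. This gives the first identity in \eqref{factor}, and the second follows from $\Phi'=\mu\Phi$. The moment bounds follow from Doob's inequality and the Gaussianity of the stochastic integral. Regularity and positivity follow from the definitions, C(0) and C(1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
Condition on the times and use \eqref{factor}. This gives the two expectations, as well as $\kappa=\int_0^{1/4}Af\int_{3/4}^1\Phi f$. Hence $g_-g_+=\kappa D$, and the first identity follows because $Q-D$ is constant. Taking logarithmic derivatives in $D=A\Phi$ gives the second. Differentiating $D=\Phi^2V$ gives the third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $\delta=\|\tilde\mu-\mu\|_\infty$. By \eqref{factor} we may take $g=b_+A-b_-\Phi$, where $b_+$ is a weighted average of $\Phi/\Psi$ over $J_+$ and $b_-$ is a weighted average of $A/\Psi$ over $J_-$. Thus $b_+=\Phi(t_0)+O(\ell)$ and $b_-=A(t_0)+O(\ell)$, and so $|g|\le C\ell$ on $J_-\cup J\cup J_+$. On the same set $\Phi/\Psi=\Phi(t_0)(1+O(\ell\delta))$. By \eqref{factor},
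\[
\Psi\cdot(g'-\mu g)=v\,b_+\Psi/\Phi=v+O(\ell\delta).
\]
Replacing $\mu$ by $\tilde\mu$ changes the left side by at most $C\delta|g|\le C\ell\delta$.
\end{proof}

The upper bounds rest on three further lemmas. Let $J=[t_0,t_0+h]\subset[0,1]$ and $\bar J=[t_0-h,t_0+2h]\cap[0,1]$. Put $\phi(t)=\big(((t-t_0)/h)^k\big)_{k=0}^p\,\ind(t\in J)$. Given $N$ paths, say that the design is \emph{good} if, in each of the $2p+1$ equal subintervals of $J$, the number of primary times is between half and twice its expectation. Denote this event by $\mathcal G$.

\begin{lemma}\label{gram}
We have $\PP(\mathcal G^c)\le Ce^{-cNrh}$. On $\mathcal G$, the smallest eigenvalue of $\Gamma=\sum_{i\le N}\sum_{j\le r'}\phi(T_{ij})\phi(T_{ij})^\top$ is at least $cNrh$.
\end{lemma}
\begin{proof}
The counts are binomial with means of order $Nrh$, so the first claim is Chernoff's bound. On $\mathcal G$ we can form at least $cNrh$ disjoint $(p+1)$-tuples of times, each with one time in every odd-numbered subinterval. The nodes of a tuple are at least $h/(2p+1)$ apart, so its rescaled Vandermonde matrix has an inverse of norm at most $C$. Summing over the tuples proves the second claim.
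\end{proof}

\begin{lemma}\label{cell}
Consider responses $R_{ij}=W_i(T_{ij})+\varepsilon_{ij}$, $i\le N$, $j\le r'$, where the triples $(W_i,(T_{ij})_j,(\varepsilon_{ij})_j)$ are i.i.d. Assume that:
\begin{itemize}
\item $W_i$ is independent of the primary times, and $\E W_i=g$ on $J$ for some $g\in\HH(d+1,C)$;
\item $\E W_i(t_0)^2\le\theta^2$, and $\E(W_i(t)-W_i(t_0))^2\le\theta^2h$ for $t\in J$;
\item given the primary times, the $\varepsilon_{ij}$ are centred and uncorrelated, with variances at most $\theta^2$.
\end{itemize}
Then the least squares polynomial $\wh P$ of degree $p$ on $J$ satisfies
\begin{align}
\E\big[\|\wh P-g\|_{\bar J}^2;\mathcal G\big]&\le C\Big\{h^{2d+2}+\frac{\theta^2}N\Big(1+\frac1{rh}\Big)\Big\},\label{value}\\
\E\big[\|\wh P'-g'\|_{\bar J}^2;\mathcal G\big]&\le C\Big\{h^{2d}+\frac{\theta^2}N\Big(\frac1h+\frac1{rh^3}\Big)\Big\}.\label{deriv}
\end{align}
\end{lemma}
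\begin{proof}
Let $P$ be the Taylor polynomial of $g$ at $t_0$ of degree $p$. Then $\|g-P\|_{\bar J}\le Ch^{d+1}$ and $\|g'-P'\|_{\bar J}\le Ch^d$. Put $\xi_i=W_i(t_0)-g(t_0)$, $\bar\xi=N^{-1}\sum_i\xi_i$ and $\widetilde W_i=W_i-g-\xi_i$. The coefficient vector of $\wh P-P-\bar\xi$ in the rescaled monomials is
\[
\Gamma^{-1}\sum_{i,j}\phi(T_{ij})\big\{(g-P)(T_{ij})+\varepsilon_{ij}+\widetilde W_i(T_{ij})+(\xi_i-\bar\xi)\big\}.
\]
We bound the four sums in turn. On $\mathcal G$ the first has norm at most $CNrh\cdot h^{d+1}$. The second has second moment at most $C\theta^2Nrh$. The third is a sum over $i$ of independent centred vectors. The number of primary times of one path in $J$ has second moment at most $C(rh+r^2h^2)$, so the third sum has second moment at most $C\theta^2hN(rh+r^2h^2)$.

With $\phi_i=\sum_j\phi(T_{ij})$, the fourth sum equals $\sum_i(\phi_i-\E\phi_i)(\xi_i-\bar\xi)$, since $\sum_i(\xi_i-\bar\xi)=0$. Conditioning on the $\xi_i$ bounds its second moment by $C\theta^2Nrh$.

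By Lemma \ref{gram}, the second moment of the coefficient vector on $\mathcal G$ is at most
\[
C\{h^{2d+2}+\theta^2/(Nrh)+\theta^2h/N\}.
\]
Adding $\E\bar\xi^2\le\theta^2/N$ gives \eqref{value}. Differentiation removes $\bar\xi$ and costs a factor $h^{-2}$, which gives \eqref{deriv}.
\end{proof}

\begin{lemma}\label{median}
Let $K\ge7$ and let $\zeta_1,\dots,\zeta_K$ be independent with $\E\zeta_k^2\le s^2$. For $x\ge4e^2$,
\[
\PP\big(\#\{k:\zeta_k>xs\}\ge K/4\big)\le(4e^2)^3e^{-K}x^{-3}.
\]
\end{lemma}
\begin{proof}
By Markov's inequality and a union bound over subsets, the probability is at most $2^Kx^{-K/2}=e^{-K}(4e^2/x)^{K/2}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}, and of Theorem \ref{as}]
After some reductions (I), we treat the pooled estimators and the drift (II), the diffusion for $h_*<r^{-1/2}$ (III), and the diffusion for $h_*\ge r^{-1/2}$ (IV).

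\medskip\noindent\textsc{I. Reductions.}
Write $\zeta=O_\eta(s)$ if $\PP(|\zeta|>xs)\le C\eta x^{-3}$ for all $x\ge C$. If $\eta\le1$, this implies $\E\zeta^2\le Cs^2$. If $\eta=n^{-2}$, it implies by Borel--Cantelli that almost surely $|\zeta|\le Cs$ for all large $n$. A maximum of variables that are $O_{\eta_J}(s)$, with common constants, is $O_{\sum\eta_J}(s)$.

Because of the truncation, all errors are at most $2L$. We may therefore assume that the target bandwidth is smaller than any given constant. For the same reason, an event of probability at most $Cn^{-2}h^{3d}$ contributes $O_{n^{-2}}(h^d)$ to the error. We call such events \emph{negligible}, and state error bounds on their complements.

All our target bandwidths are at most $\lambda(n)^{1/(2d+4)}\le Cn^{-c}$. For the diffusion, $h_*\ge\hi$ gives
\begin{equation}\label{R1}
nr^{1/2}h_*^{2d+1}\ge\log(en\sqrt r),\qquad nr^{3/2}h_*^{2d+3}\ge\log(en).
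\end{equation}
We also have
\begin{equation}\label{R2}
nrh_*^{2d+3}\ge\begin{cases}\log(1+1/(rh_*))&\text{if }h_*\ge\hb,\\ \log(en)\,\{1\wedge1/(rh_*)\}&\text{if }h_*\ge\hbb.\end{cases}
\end{equation}
The second line is immediate. By monotonicity it suffices to check the first at $h_*=\hb$. If $z\ge1$, the left side is $\log(ez)$ and $1/(r\hb)\le z$. If $z<1$, the left side is $1/(r\hb)$. Finally, $\lambda(x\sqrt r)\ge\lambda(x)/\sqrt r$ and $d/(2d+1)<1/2$ give
\begin{equation}\label{R3}
r^{-1/4}h_\mu^d\le\hi^d .
\end{equation}

\medskip\noindent\textsc{II. The pooled estimators and the drift.}
By Lemma \ref{basic} and the Cauchy--Schwarz inequality, Lemma \ref{cell} applies with $\theta=C$ to the three responses. For $Y_{ij}Z_i^\pm$, take $W_i=X_iZ_i^\pm$ and $\varepsilon_{ij}=U_{ij}Z_i^\pm$. For $Y_{ij}^2$, take $W_i=X_i^2+\nu^2$ and $\varepsilon_{ij}=2X_i(T_{ij})U_{ij}+U_{ij}^2-\nu^2$.

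In every application below $K\le C\log n$ and $n$ is large, so the group size is $N\asymp n/K$. Suppose that all groups have good designs. By Lemma \ref{median}, the errors of the smoothers and their derivative estimates on a given cell, and the error of $\wh\kappa$, are $O_{e^{-K}}(s_K)$, where
\[
s_K^2=h^{2d}+\frac K{nh}+\frac K{nrh^3}.
\]
The expressions \eqref{ident} are Lipschitz in a fixed neighbourhood of the true values, since their denominators are at least $c$. Outside that neighbourhood, truncation bounds the error by $C$ times the largest input error. Hence, on any set of $k\ge1$ cells,
\begin{equation}\label{pooled}
\text{the uniform error of the pooled estimators of $\mu$ and $v$ is }O_{ke^{-K}}(s_K).
\end{equation}

For the drift, $h\asymp h_\mu\ge n^{-1/(2d+1)}$. So $n$ is large, $K_0\le C\log n$ and $s_{K_0}\le Ch^d$. Moreover $Nrh\ge cnh/\log n\ge ch^{-2d}\ge cn^c$, so bad designs are negligible by Lemma \ref{gram}. As $e^{-K_0}/h\le n^{-2}$,
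\begin{equation}\label{delta}
\delta:=\|\wh\mu-\mu\|_\infty=O_{n^{-2}}(h_\mu^d).
\end{equation}
This proves both claims about the drift.

\medskip\noindent\textsc{III. The diffusion when $h_*<r^{-1/2}$.}
Here \eqref{R1} implies
\begin{equation}\label{R4}
nh_*^{2d}\ge\log(en),\qquad nrh_*\ge h_*^{-2d-1}\log(en).
\end{equation}
Thus $n$ is large, $1/h$ is at most polynomial in $n$, every $K$ in use is at most $C\log n$, and $Nrh\ge cn^c$. Bad designs are again negligible. Note also that $1/h\le1/(rh^3)$.

If $r<r_0$, then $s_{K_0}\le Ch^d$ by \eqref{R1}, and \eqref{pooled} concludes. Assume now that $r\ge r_0\ge4$, and condition on the first half of the paths, so that $\wh\mu$ is fixed.

Consider a cell of type (a). Since $\tau$ is a positive multiple of $h$, we have $h\vee r^{-1}\le\ell\le r^{-1/2}$. Assigning half of the auxiliary times to each flank shows that a path is retained with probability at least $\{1-(1-\ell/L)^{\lfloor r/4\rfloor}\}^2\ge c$. Outside a negligible event, every group in every such cell therefore has at least $cN$ retained paths. For the given cell, we condition on which paths are retained.

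We next bound $Z$. On the flanks, $\|X(t)/\Psi(t)-X(t_0)\|_4\le C\ell^{1/2}$. For deterministic weights,
\begin{equation}\label{four}
\E\Big(\sum_jw_jU_j\Big)^4\le3L\Big(\sum_jw_j^2\Big)^2 .
\end{equation}
The number $k$ of auxiliary times in a flank is binomial with parameters $r'$ and $\pi\ge\ell/L$, so
\[
\E[k^{-2};k\ge1]\le6\,\E\frac1{(k+1)(k+2)}\le\frac6{(r'\pi)^2}.
\]
It follows that, for a retained path, $\|Z\|_4^2\le C\{\ell+1/(r\ell)\}\le C/(r\ell)$.

Retention depends only on the auxiliary times. So Lemma \ref{cell} applies to the retained paths with $W_i=X_iZ_i$, $\varepsilon_{ij}=U_{ij}Z_i$ and $\theta^2=C/(r\ell)$. With Lemma \ref{median} and Proposition \ref{local}, it bounds the error of the estimator of this cell on the enlarged interval $\bar J$ by
\begin{equation}\label{flank}
C\ell\delta+O_{e^{-K}}\Big(h^d+\Big(\frac K{r\ell}\cdot\frac1{nrh^3}\Big)^{1/2}\Big).
\end{equation}
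This also covers the cells of type (b).

If $\ell=r^{-1/2}$, the square root is at most $Ch^d$ by \eqref{R1}. For \eqref{T2} this is the only case, since cells meeting $[a,1-a]$ have $\tau\ge a/2\ge r^{-1/2}$. In the remaining case $\ell=\tau\ge h\vee r^{-1}$. Since $\log(e\tau/h)/\tau$ decreases for $\tau\ge h$,
\[
\frac K{r\tau}\le\begin{cases}C\log(1+1/(rh))&\text{if }\gamma=0,\\ C\log(en)\,\{1\wedge1/(rh)\}&\text{if }\gamma=2\log n.\end{cases}
\]
So the square root is at most $Ch^d$ by \eqref{R2}. The sum of $e^{-K}$ over cells of type (a) is at most $2e^{-\gamma}\sum_{k\ge1}k^{-2}$.

There are at most $4/(rh)$ cells of type (c). For them, $e^{-K}\le rhe^{-\gamma}$, and $s_K\le Ch^d$ by \eqref{R2}. Combining \eqref{pooled} and \eqref{flank}, the total error is at most $Cr^{-1/2}\delta+O_{e^{-\gamma}}(h^d)$. By \eqref{R3} and \eqref{delta} this is $O_{e^{-\gamma}}(h_*^d)$, as required in both theorems.

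\medskip\noindent\textsc{IV. The diffusion when $h_*\ge r^{-1/2}$.}
Now $r$ is large, $\ell\asymp r^{-1/2}$ and $\ell\le h$. Also $n\le Cr^C$, because $h_*\le Cn^{-c}$. Since $K=K_0\le C\log(en\sqrt r)$, \eqref{R1} shows that the number $N=\lfloor n'q/K\rfloor$ of units per group satisfies
\begin{equation}\label{N}
N\ge ch^{-2d},\qquad NK\ge n'q/2 .
\end{equation}

We require, for every single path and every block, that the design in the middle third be good, and that each flank contain between $cr\ell$ and $Cr\ell$ auxiliary times. This fails with probability at most $Cn\sqrt r\,e^{-c\sqrt r}$, which is negligible. Condition on such a design. By Lemma \ref{gram}, $F=\sum_jw_jY_j/\Psi(T_j)$, where there are at most $Cr\ell$ terms and
\begin{equation}\label{weights}
|w_j|\le\frac C{r\ell^2},\qquad\sum_jw_jP(T_j)=P'(t_0)\quad\text{whenever }\deg P\le p .
\end{equation}

\emph{Known drift.} Let $F_0,Z_0$ be defined as $F,Z$, with $\Phi_0=\Phi/\Phi(t_0)$ in place of $\Psi$. On the block, $X/\Phi_0$ is a random constant plus $H(t)=\int_{t_0-\ell}^t(\sigma/\Phi_0)\,dB$. Both $F_0$ and $Z_0$ annihilate that constant. They are therefore functions of the Brownian increments and the errors within the block. By \eqref{four} and \eqref{weights},
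\[
\|F_0\|_4\le C\ell^{-1/2}+C(r\ell^3)^{-1/2}\le C\ell^{-1/2},\qquad
\|Z_0\|_4\le C\ell^{1/2}+C(r\ell)^{-1/2}\le C\ell^{1/2}.
\]
Let $V_0(t)=\E H(t)^2$. This function has H\"older smoothness $d+1$ on the block, and $V_0'(t_0)=v(t_0)$. For $t$ in the middle third, $\E H(t)Z_0$ equals $V_0(t)$ minus a constant. As $F_0$ and $Z_0$ involve different errors, \eqref{weights} gives
\[
\E F_0Z_0=\sum_jw_jV_0(T_j)=v(t_0)+O(\ell^d),\qquad\E(F_0Z_0)^2\le C .
\]
The interpolation nodes of a unit are $h/p$ apart. Their Lagrange polynomials are thus bounded by $C$ on the cell, and interpolation reproduces $v$ to within $Ch^d$. Let $\zeta_k$ be the uniform error on the cell of the $k$th group average, computed from the products $F_0Z_0$. These products are independent over pairs (path, block), so by \eqref{N}
\[
\E\zeta_k^2\le C(h^{2d}+1/N)\le Ch^{2d}.
\]

\emph{Estimated drift.} On a block, $|1/\Psi-1/\Phi_0|\le C\ell\delta$. Let $\bar u=(r\ell)^{-1}\sum_j|U_{ij}|$, summed over the measurements used in the block, and let $y=\|X_i\|_\infty+\bar u$. Then $|F-F_0|\le C\delta y$ and $|Z-Z_0|\le C\ell\delta y$. Since $\delta\le2L$,
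\[
|FZ-F_0Z_0|\le C\delta y\,(|Z_0|+\ell|F_0|+\ell y)\le C\delta\ell^{1/2}(\|X_i\|_\infty^2+\omega),
\]
where $\omega=\bar u^2+\ell F_0^2+Z_0^2/\ell$ satisfies $\E\omega^2\le C$. Let $S_k$ and $\Omega_k$ be the averages of $\|X_i\|_\infty^2$ and $\omega$ over the pairs (path, block) in group $k$. The error of that group is at most
\[
\zeta_k+C\delta r^{-1/4}(S_k+\Omega_k).
\]

Put $S=(n')^{-1}\sum_i\|X_i\|_\infty^2$, summed over the paths in use. By \eqref{N}, $\sum_kS_k\le2KS$, so fewer than $K/4$ groups have $S_k>8S$. The variables $\zeta_k/h^d+\Omega_k$ are independent over $k$ and have bounded second moments. By Lemma \ref{median} and a union bound over cells, there is $\Xi=O_{n^{-2}}(1)$ such that in each cell fewer than $K/4$ of them exceed $\Xi$. More than half of the groups obey both bounds, and hence
\[
\|\wh v-v\|_\infty\le C(\Xi+S)(h^d+r^{-1/4}\delta).
\]
The last factor is $O_{n^{-2}}(h_*^d)$ by \eqref{R3} and \eqref{delta}. Since $\E S^2\le C$, the Cauchy--Schwarz inequality gives the bounds in expectation. Since $S\le2n^{-1}\sum_{i\le n}\|X_i\|_\infty^2$, the strong law gives $\limsup S\le C$ almost surely, and Theorem \ref{as} follows.
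\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
We use the following case of \cite[Theorem 2.5]{T}. Suppose that $M\ge2$, that the parameters of $P_0,\dots,P_M$ are at pairwise distance at least $2s$, and that $\mathrm{KL}(P_k,P_0)\le(\log M)/16$ for all $k$. Then every estimator, randomised or not, has maximal expected loss at least $s/4$.

\medskip\noindent\textsc{I. The hypotheses.}
Take $X(0)=1$, $f=1$ and $U_{ij}\sim N(0,\nu^2)$. Constants may now depend on $\nu$; for the bounds over $\Theta$, take $\nu=1/2$. Under $P_0$, let $\mu=0$ and $v=1$.

Fix a nonzero $\psi\in C_c^\infty(0,1)$. Given $h\le1$ and an interval $I$ with $|I|\ge ch$, divide $I$ into $M=2\lceil|I|/h\rceil$ intervals $J_k=[t_k,t_k+\tilde h]$. Then $ch\le\tilde h\le h$. Put
\[
\psi_k(t)=\epsilon\tilde h^{d+1}\psi((t-t_k)/\tilde h).
\]
For a small constant $\epsilon$, the functions $\psi_k'$, $1+\psi_k'$ and $e^{2\psi_k}$ lie in $\HH(d,L)$, and $|\psi_k'|\le1/2$. The functions $0,\psi_1',\dots,\psi_M'$ are at pairwise distance at least $c\epsilon h^d$ on $I$. To obtain the lower bound $ch^d$, it thus suffices to show that
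\begin{equation}\label{need}
\mathrm{KL}(P_k,P_0)\le C\epsilon^2\log M .
\end{equation}
We note that if $I$ is fixed and $h=\lambda(x)^{1/b}$ with $b\in\{2d+1,2d+3\}$, then
\begin{equation}\label{logs}
xh^b=\log(ex)\le C\log(e/h)\le C\log M .
\end{equation}

\medskip\noindent\textsc{II. The drift.}
Let $I=[0,1]$. First take $\mu=\psi_k'$ and $\sigma=1$. Revealing the entire paths can only increase the divergence, so Girsanov's theorem gives
\begin{equation}\label{KL1}
\mathrm{KL}(P_k,P_0)\le\frac n2\int\psi_k'(t)^2\,\E_kX(t)^2\,dt\le C\epsilon^2nh^{2d+1}.
\end{equation}
Next take $\mu=\psi_k'$ and $\sigma=e^{\psi_k}$, so that $X=e^{\psi_k}(X(0)+B)$. Revealing the Brownian motions leaves a Gaussian shift, and
\begin{equation}\label{KL2}
\mathrm{KL}(P_k,P_0)\le\frac{nr}{2\nu^2}\int(e^{\psi_k(t)}-1)^2\,\E(X(0)+B(t))^2\,dt\le C\epsilon^2nrh^{2d+3}.
\end{equation}
By \eqref{logs}, these two families give the two terms of $h_\mu^d$.

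\medskip\noindent\textsc{III. The diffusion in the interior.}
Take $\mu=0$ and $v=1+\psi_k'$. For one path, put $\mathbf e_u=(\ind(T_j>u))_{j\le r}$. Given the times, the measurements are Gaussian with mean $(1,\dots,1)$. Their covariance is $\Sigma$ under $P_0$ and $\Sigma+\Delta$ under $P_k$, where
\[
\Sigma=\nu^2\mathrm{Id}+\int_0^1\mathbf e_u\mathbf e_u^\top du,\qquad
\Delta=\int_{J_k}\psi_k'(u)\,\mathbf e_u\mathbf e_u^\top du=\big(\psi_k(T_j\wedge T_l)\big)_{j,l}.
\]
The eigenvalues of $\Sigma^{-1/2}\Delta\Sigma^{-1/2}$ lie in $[-\frac12,\frac12]$, where $x-\log(1+x)\le x^2$. With $\|\cdot\|_{\rm F}$ the Frobenius norm, it follows that
\[
\mathrm{KL}(P_k,P_0)\le n\,\E\Lambda,\qquad\Lambda=\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_{\rm F}^2 .
\]

Let $\ell=r^{-1/2}$, $N_u=\#\{j:u<T_j\le u+\ell\}$ and $\bar{\mathbf e}=\ell^{-1}\int_u^{u+\ell}\mathbf e_s\,ds$. For any vector $x$, the Cauchy--Schwarz inequality gives $(x^\top\bar{\mathbf e})^2\le x^\top\Sigma x/\ell$ and $(x^\top(\mathbf e_u-\bar{\mathbf e}))^2\le N_u\,x^\top\Sigma x/\nu^2$. Therefore
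\begin{equation}\label{step}
\mathbf e_u^\top\Sigma^{-1}\mathbf e_u\le2\sqrt r+2N_u/\nu^2,\qquad\E N_u\le\sqrt r .
\end{equation}

We use this in two ways. First, since $\int_{J_k}\mathbf e_s\mathbf e_s^\top ds\preceq\Sigma$,
\[
\Lambda=\iint\psi_k'(u)\psi_k'(s)(\mathbf e_u^\top\Sigma^{-1}\mathbf e_s)^2\,ds\,du\le\|\psi_k'\|_\infty^2\int_{J_k}\mathbf e_u^\top\Sigma^{-1}\mathbf e_u\,du .
\]
Hence $\E\Lambda\le C\epsilon^2r^{1/2}h^{2d+1}$.

Second, let $u$ be the right endpoint of $J_k$ and $\mathbf y=(\psi_k(T_j))_j$. Then $\Delta=\Delta_0+\mathbf y\mathbf e_u^\top+\mathbf e_u\mathbf y^\top$, where $\Delta_0$ keeps the entries with both times in $J_k$. Let $N'$ be the number of times in $J_k$. Since $\Sigma\succeq\nu^2\mathrm{Id}$, \eqref{step} gives
\[
\Lambda\le C\|\Delta_0\|_{\rm F}^2+C|\mathbf y|^2\,\mathbf e_u^\top\Sigma^{-1}\mathbf e_u\le C\epsilon^2h^{2d+2}\{(N')^2+N'(\sqrt r+N_u)\}.
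\]
We have $\E(N')^2\le rh+r^2h^2$. Also $\E N'N_u\le r^{3/2}h$, as the two counts refer to disjoint intervals. If $rh^2\le1$, this gives $\E\Lambda\le C\epsilon^2r^{3/2}h^{2d+3}$. If $rh^2>1$, the same inequality follows from the first bound. Thus
\[
\mathrm{KL}(P_k,P_0)\le C\epsilon^2\min\{nr^{1/2}h^{2d+1},\,nr^{3/2}h^{2d+3}\}.
\]
With $I=[a,1-a]$ and $h=\hi$, \eqref{logs} gives \eqref{need}. This proves \eqref{T2} and, taking $a=1/4$, the term $\hi^d$ in \eqref{T3}.

\medskip\noindent\textsc{IV. The diffusion at the boundary.}
Use the same family with $h=\hb$, $\tau=h\vee r^{-1}$ and $I=[1-\tau,1]$. An entry of $\Delta$ vanishes unless one of its times is in $J_k$ and both are in $I$. Hence
\[
\mathrm{KL}(P_k,P_0)\le n\nu^{-4}\E\|\Delta\|_{\rm F}^2\le C\epsilon^2nh^{2d+2}(rh+r^2h\tau)\le C\epsilon^2nr^2h^{2d+3}\tau .
\]
If $z<1$, then $rh>1$ and $\tau=h$. The bound is $C\epsilon^2$, and $M=2$. If $z\ge1$, then $rh=\lambda(z)^{1/(2d+3)}\le1$ and $\tau=1/r$. The bound is $C\epsilon^2\log(ez)$, and $\log M\ge\log(2/(rh))\ge c\log(ez)$. In both cases \eqref{need} holds, which completes \eqref{T3}.
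\end{proof}

\begin{proof}[Proof of Proposition \ref{degenerate}]
Repeat Step II of the preceding proof with $X(0)=0$ and $I=[0,h]$, so that $M=2$. The second moments in \eqref{KL1} and \eqref{KL2} are now at most $Ch$ on $I$. The two divergences are thus at most $C\epsilon^2nh^{2d+2}$ and $C\epsilon^2nrh^{2d+4}$. Take $h=n^{-1/(2d+2)}$ and $h=(nr)^{-1/(2d+4)}$, respectively.
\end{proof}

\subsection*{Proofs for Section \ref{sec:ext}}
\begin{proof}[Proof of Corollary \ref{adapt}]
Let $s$ range over the points $d_0+k/\log n$, $k=0,1,\dots$, of $[d_0,d_1]$. Let $\wh v_s$ and $\rho_s$ be the estimator and the rate of Theorem \ref{as} for smoothness $s$. The rate $\rho_s$ is nonincreasing in $s$. It changes by a bounded factor between neighbouring grid points, because $\log r=O(\log n)$.

The constants in the proof of Theorem \ref{as} are uniform over $s\in[d_0,d_1]$, and $\Theta(d,L)\subset\Theta(s,L)$ for $s\le d$. Since $\sum_nn^{-2}\log n<\infty$, there is $C_0=C_0(d_0,d_1,L)$ such that almost surely, for large $n$, $\|\wh v_s-v\|_\infty\le C_0\rho_s$ at all grid points $s\le d$.

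Let $\hat s$ be the largest grid point with $\|\wh v_{\hat s}-\wh v_s\|_\infty\le2C_0\rho_s$ for all $s\le\hat s$. The largest grid point $s_*\le d$ passes this test, so $\|\wh v_{\hat s}-v\|_\infty\le3C_0\rho_{s_*}=O(\rho_d)$. The drift is treated in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{other}]
The coefficients of \eqref{general} grow at most linearly. The Burkholder--Davis--Gundy and Gronwall inequalities therefore give the two moment bounds of Lemma \ref{basic}. Put $m(t)=\E X(t)$, $D(t)=\E X(t)^2$ and $\chi(t)=\E X(t)^{2\beta}$, so that $\chi$ is $1$, $m$ or $D$. By It\^o's formula,
\[
m'=\mu m^\alpha,\qquad D'=2\mu\,\E X^{1+\alpha}+v\chi .
\]
These linear equations give $m,D,\chi\in\HH(d+1,C)$. Hence $\bar v=v\chi\in\HH(d,C)$. We first estimate $\bar v$, truncating at this $C$.

For the diffusion, discard measurements so that $r\le\bar r=\lfloor c_0(n/\log n)^{1/d}\rfloor$. If $c_0$ is small and $n$ is large, then $h_*=\hi\vee\hbb<r^{-1/2}$ for all such $r$. At $r=\bar r$ this gives $h_*^d\le C(\log n/n)^{1/2}$. So only Steps I--III of the proof of Theorem \ref{as} are needed. They use the process only through Lemma \ref{basic} and Propositions \ref{global} and \ref{local}.

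\emph{Case $\alpha=1$.} The process $X/\Phi$ is a martingale whose second moment has derivative $\bar v/\Phi^2$. All three statements thus hold with $\bar v$ in place of $v$.

\emph{Case $\alpha=0$.} The process $X-m$ is a martingale. With $V=D-m^2$, we have $V'=\bar v$ and $\E X(t)X(s)=V(t)+m(t)m(s)$ for $t\le s$. Smooth the responses $Y_{ij}$ to estimate $m$ and $m'$. For $t\le3/4$, $g_+(t):=\E X(t)Z^+=\pi V(t)+m(t)\E Z^+$, where $\pi=\PP(T_{ij}\ge3/4)\ge c$. Estimate $\pi$ and $\E Z^+$ by medians of means, and replace \eqref{ident} by
\[
\mu=m',\qquad\bar v=Q'-2mm',\qquad D=Q-Q(\tfrac12)+m(\tfrac12)^2+\{g_+(\tfrac12)-m(\tfrac12)\E Z^+\}/\pi .
\]
In \eqref{Z}, replace $Y_j/\Psi(T_j)$ by $Y_j-\int_{t_0}^{T_j}\wh\mu$. The bound on $\|Z\|_4$ is unchanged. The regression function is now $g=V+bm-\text{const}$, where $b=\E[Z\mid\text{retained}]=O(\ell\delta)$. Thus $|g'-\bar v|\le C\ell\delta$, which replaces Proposition \ref{local}, and we use $\wh{g'}$ as the estimator in (a).

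In both cases Steps I--III give the almost sure rates $h_\mu^d$ for $\mu$ and $h_*^d$ for $\bar v$. Finally, estimate $\chi$ with $K=K_0$, by smoothing $Y_{ij}$ if $\beta=1/2$ and by the pooled formula for $D$ if $\beta=1$. No derivatives are involved. By \eqref{value}, Lemma \ref{median} and \eqref{R4}, the error is almost surely
\[
O\big(h^{d+1}+\{K_0/n+K_0/(nrh)\}^{1/2}\big)=O(h_*^d).
\]
Since $\chi\ge1/L$, the ratio of the two estimates recovers $v$ at the rate $h_*^d$.
\end{proof}

\end{document}
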